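\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gJ}{\mathfrak{J}}
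\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Parallel weight one in all degrees]{Mod $p$ Hilbert modular forms of parallel weight one: all degrees of coherent cohomology}
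\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field of degree $d>1$, and $p>2$ a prime, ramified in $F$ in any way. We show that a modular representation $\rhobar:G_F\to\GL_2(\Fpbar)$ which is unramified above $p$ and satisfies a Taylor--Wiles hypothesis occurs in the coherent cohomology of parallel weight one in every degree $0\le i\le d$, with multiplicity at least $\binom di$. Kassaei's theorem is the $p$-distinguished case of $i=0$. Conversely, an irreducible $p$-distinguished representation which occurs in some degree is unramified above $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. In the form given to it by Edixhoven \cite{Ed92}, Serre's conjecture predicts that an odd irreducible two-dimensional mod $p$ representation of $G_\QQ$ comes from a Katz form of weight one and level prime to $p$ exactly when it is unramified at $p$. Such a form need not lift to characteristic zero, so it has to be constructed in characteristic $p$. This is what the companion form theorems of Gross \cite{Gro90} and Coleman--Voloch \cite{CoVo92} achieve.

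From now on $p>2$, and $F$ is a totally real field of degree $d>1$. We say that $\rhobar:G_F\to\GL_2(\Fpbar)$ satisfies (TW) if its restriction to $G_{F(\zeta_p)}$ is irreducible and, for $p\in\{3,5\}$, does not have projective image conjugate to $\PSL_2(\FF_p)$. Suppose that $\rhobar$ is modular, satisfies (TW), and is unramified above $p$ with distinct Frobenius eigenvalues (it is \emph{$p$-distinguished}). Then it comes from a mod $p$ Hilbert modular form of parallel weight one. This was proved by Gee--Kassaei \cite{GeKa13} for $p$ unramified in $F$, and by Kassaei \cite{Ka17} in general. In the other direction, the representations attached to such forms are unramified above $p$ \cite{ERX,DiWi,DDW}.

These theorems concern $H^0(\Xbar{}^{\tor},\omega)$, where $\Xbar{}^{\tor}$ is the special fibre of a compactified Hilbert modular variety and $\omega$ is the line bundle of parallel weight one. In characteristic zero, a newform of this weight contributes a space of dimension $\binom di$ to $H^i$ for every $i$. The reason lies at the archimedean places, and says nothing about forms which do not lift. Yet the method of Calegari--Geraghty \cite{CG} requires control of the torsion in all degrees. Emerton--Reduzzi--Xiao \cite{ERX} proved unramifiedness in all degrees for $F$ quadratic, $p>3$ inert, and $\rhobar$ $p$-distinguished with large image, and made a conjecture for general $F$.

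In this paper we extend Kassaei's theorem to every degree, without the $p$-distinguished assumption, and prove a converse. Neither result restricts the ramification of $p$ in $F$. We write $\gm$ for the maximal ideal of the Hecke algebra attached to $\rhobar$.

\begin{ithm}\label{ithm: main}
Let $\rhobar:G_F\to\GL_2(\Fpbar)$ be a modular representation which satisfies {\rm(TW)} and is unramified at every place above $p$. Then, at an explicit level prime to $p$,
\[
\dim H^i(\Xbar{}^{\tor},\omega)_\gm\ \ge\ \binom di\qquad\text{for all }0\le i\le d.
\]
\end{ithm}

\begin{ithm}\label{ithm: converse}
Let $\rhobar:G_F\to\GL_2(\Fpbar)$ be irreducible, and suppose that $H^i(\Xbar{}^{\tor},\omega)_\gm\ne0$ for some $i$ and some sufficiently small level prime to $p$. Then the semisimplification of $\rhobar|_{G_{F_\gp}}$ is unramified for every $\gp|p$. If its two characters are distinct, then $\rhobar$ is unramified at $\gp$.
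\end{ithm}

The precise statements are Theorems \ref{thm: main} and \ref{thm: converse}. The latter also treats coefficients modulo higher powers of $p$, and extends the main theorem of \cite{ERX} to all totally real fields and all odd primes. We do not obtain the full converse: when the two characters in Theorem \ref{ithm: converse} are equal, we do not show that the extension between them is unramified.

The proofs combine geometry in characteristic $p$ with patching. We first embed $2^n$ copies of the weight one cohomology, where $n$ is the number of places above $p$, in the \emph{ordinary} cohomology of a vector bundle made from the functions on the group schemes $A[\gp]$. This is a version, valid in all degrees, of the doubling of Wiese \cite{Wi14} and \cite{CG}. The bundle is filtered by automorphic line bundles, whose weights are irregular when $p$ ramifies. We trade them for regular weights, show that the ordinary cohomology in those weights lies in a single degree, and lift it to characteristic zero. This gives local-global compatibility at $p$ up to a nilpotent ideal of bounded exponent, and hence Theorem \ref{ithm: converse}. For Theorem \ref{ithm: main} we patch as in \cite{CG,ERX}, and use companion forms over $\FF[t]/t^m$ to find a $p$-distinguished point in the support of the patched complex.

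Ordinary classes in higher coherent cohomology are the subject of the higher Hida theory of Boxer--Pilloni \cite{BP1,BP2}, which Grossi \cite{Gr} developed for Hilbert modular varieties at totally split primes. That theory suggested the statement of Theorem \ref{thm: vanishing}, though we use none of its results. The matchings in \S\ref{subsec: vanishing} resemble the semi-meanders of Tian--Xiao \cite{TX}, and the use of rational curves in Goren--Oort strata follows Diamond--Kassaei \cite{DK}. Throughout we rely on Diamond's construction of Hecke operators at $p$ \cite{DiKS}.

\section{Lifting to weight $p$}\label{sec: lifting}

\subsection{}
Let $\Sp$ be the set of primes of $F$ above $p$, and $\gP$ their product. For $\gp\in\Sp$, let $e=e_\gp$ be the ramification index, $q=q_\gp$ the order of the residue field $\FF_\gp$, $\varpi_\gp$ a uniformizer, and $d_\gp=[F_\gp:\QQ_p]$. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $\FF$. Frobenius elements are arithmetic, $\varepsilon$ is the cyclotomic character, and $\ur(x)$ is the unramified character taking Frobenius to $x$.

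Fix an absolutely irreducible $\rhobar:G_F\to\GL_2(\FF)$, and let $\psi$ be the Teichm\"uller lift of $\det\rhobar$. A \emph{level} is an open subgroup $K=\prod K_v$ of $\GL_2(\widehat{\cO}_F)$ which is maximal above $p$. Let $\cS\supset\Sp$ be a finite set of primes outside which $K$ is maximal and $\rhobar$ is unramified. Let $\bT=\cO[T_\gl,S_\gl:\gl\notin\cS]$ be the abstract Hecke algebra. It is normalized so that, for an eigenform $f$, the characteristic polynomial of $\rho_f(\Frob_\gl)$ is given by $X^2-T_\gl X+S_\gl$. The same formula attaches a maximal ideal $\gm$ to $\rhobar$. We allow further commuting Hecke operators at primes of $\cS-\Sp$ to be adjoined to $\bT$, in which case $\gm$ denotes a chosen maximal ideal above the previous one.

Let $f$ be an ordinary eigenform of parallel weight at least $2$. Let $u_\gp$ be its unit $U_\gp$-eigenvalue; if the level is prime to $\gp$, this means the unit root of $X^2-T_\gp X+S_\gp$. By \cite{Wil88}, $\rho=\rho_f$ has the quotient $\ur(u_\gp)$ on $G_{F_\gp}$. So for $\sigma$ in the inertia group and $\phi$ a Frobenius element at $\gp$,
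\begin{equation}\label{eq: ordinary}
\bigl(\rho(\sigma)-\det\rho(\sigma)\bigr)\bigl(\rho(\phi)-u_\gp\bigr)=0,\qquad
u_\gp^2-\tr\rho(\phi)\,u_\gp+\det\rho(\phi)=0 .
\end{equation}
The $T_\gl$, $S_\gl$ and $u_\gp$ act semisimply on ordinary forms. Hence \eqref{eq: ordinary} also holds for the lift of $\rhobar$ with values in the Hecke algebra of a space of such forms localized at $\gm$. The entries of this lift lie in the image of $\bT$.

For the rest of this section $\rhobar$ is as in Theorem \ref{ithm: main}. When the $\rhobar(\Frob_\gp)$ are semisimple, the following result is the one used in \cite{GeKa13} and \cite[\S2]{Ka17}.

\begin{thm}\label{thm: lifts}
Choose an eigenvalue $\alpha_\gp$ of $\rhobar(\Frob_\gp)$ for each $\gp\in\Sp$. There is an eigenform $f$ of parallel weight $p$, of level supported on $\cS-\Sp$, such that $\rhobar_f\cong\rhobar$ and the $T_\gp$-eigenvalue of $f$ lifts $\alpha_\gp$ for all $\gp$.
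\end{thm}

\begin{proof}
Let $\langle\varepsilon\rangle$ be the pro-$p$ part of $\varepsilon$. The representation $\rhobar|_{G_{F_\gp}}$ has a lift with determinant $\psi\langle\varepsilon\rangle$ and quotient $\ur(a)$, where $a$ is any lift of $\alpha_\gp$ with $\psi\,\ur(a)^{-2}\not\equiv1\bmod\varpi^2$. Indeed, the only possible obstruction is a cup product of two unramified classes, and this vanishes. The lift is potentially Barsotti--Tate, since the ratio of its characters is not $\varepsilon$.

By \cite{BLGG13} and \cite[\S3.1]{Gee11}, a modular $\rhobar$ satisfying (TW) has a modular lift with this determinant which is unramified outside $\cS$ and lies on any prescribed components of the potentially Barsotti--Tate lifting rings above $p$. We obtain an ordinary form of weight two with $u_\gp$ lifting $\alpha_\gp$. The member of weight $p$ of a Hida family through it \cite{Wil88} has determinant $\psi\varepsilon^{p-1}$, and is old above $p$ because $p>2$.
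\end{proof}

Let $\mathrm{sw}_\gl$ be the Swan conductor of $\rhobar$ at $\gl$, and put
\begin{equation}\label{eq: level}
\gn=\prod_{\gl\in\cS-\Sp}\gl^{\,2+\mathrm{sw}_\gl}.
\end{equation}

\begin{cor}\label{cor: level}
The form $f$ can be taken of level $K_1(\gn)$, with $U_\gl f=0$ for all $\gl|\gn$. For any automorphic lift $\pi$ of $\rhobar$ and any $\gl|\gn$, the operator $U_\gl$ on $\pi_\gl^{K_1(\gn)}$ has $0$ as a simple eigenvalue, and its other eigenvalues are units.
\end{cor}

\begin{proof}
If the Euler factor of $\pi_\gl$ has degree $s$, its conductor exponent is $2+\mathrm{sw}_\gl-s$. So the space has dimension $s+1$, and the eigenvalues are $0$ and the $s$ inverse roots of the Euler factor.
\end{proof}

Let $R'_\gp$ be the universal ring for lifts of $\rhobar|_{G_{F_\gp}}$ with determinant $\psi\varepsilon^{p-1}$, and let $\tilde\alpha\in\cO$ lift an eigenvalue $\alpha$ of $\rhobar(\Frob_\gp)$. Let $\cG$ be the closed subscheme of the projective line over $R'_\gp[[u-\tilde\alpha]]$ which classifies stable lines with quotient $\ur(u)$. Let $\Spec R^\alpha_\gp$ be its scheme-theoretic image in the base.

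\begin{lem}\label{lem: local}
The ring $R_\gp^\alpha$ is an $\cO$-flat domain of dimension at most $4+d_\gp$, and remains so after any finite extension of $\cO$.
\end{lem}

\begin{proof}
The closed fibre of $\cG$ is set-theoretically a point or $\PP^1$, so $\cG$ is connected. It suffices to show that its completed local rings at closed points are normal, flat, and of dimension $4+d_\gp$. Put $\Lambda=\cO[[u-\tilde\alpha]]$ and $\chi=\psi\varepsilon^{p-1}\ur(u)^{-2}$. Each of these rings is a power series ring in one variable over a completed local ring of the $\Lambda$-scheme of cocycles with values in $\chi$.

If $\bar\chi\ne\bar\varepsilon$, this scheme is an affine space of dimension $d_\gp+1$ over $\Lambda$. Otherwise it is the kernel of a linear form in $d_\gp+2$ variables with cokernel $H^2(G_{F_\gp},\Lambda(\chi))$. By local duality the cokernel is $\Lambda/(\varpi^s,w)$, where $s\ge1$ and $\Lambda=\cO[[w]]$; here we use that $\varepsilon^{p-2}$ is ramified and that $p$ is odd. The scheme is then the hypersurface $\varpi^sb_0+wb_1=0$. It is flat, and regular in codimension one, hence normal.
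\end{proof}

\section{Hilbert Modular Varieties And Coherent Cohomology}\label{sec: HMV}

\subsection{Level prime to $p$}
Call a level $K$ \emph{small} if it is sufficiently small in the sense of \cite[\S2.2]{DiKS} and every element of $K\cap\cO_F^\times$ is $1$ modulo $p$. By \cite[\S2.4]{DS} and Chevalley's theorem on units, the group $K_1(\gn)$ of \eqref{eq: level} is small once $\cS$ contains a suitable finite set of primes. All levels below are small.

Let $X=X_K$ be the Pappas--Rapoport model over $\cO$ of the Hilbert modular variety of level $K$, and $\Xbar$ its special fibre. It is smooth of relative dimension $d$. It is the quotient, by a free action of units on polarizations, of a moduli space of abelian schemes $A$ with real multiplication, equipped with a full flag $\Fil_\tau^\bullet$ in $\omega_{A,\tau}$ for each $\gp$ and each $\tau:\FF_\gp\to\FF$. We write $\jmath:X\to X^*$ for the minimal compactification, and $X^\tor$ for a smooth toroidal one, with boundary $\partial$. The facts recalled in the next three paragraphs can be found in \cite{RX,Di23,DiKS,DiC}.

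Label the set $\Sigma=\bigsqcup\Sigma_\gp$ of embeddings of $F$ by pairs $\theta=(\tau,i)$ with $1\le i\le e$. If $i>1$, put $\theta^-=(\tau,i-1)$ and $n_\theta=1$. If $i=1$, put $\theta^-=(\tau^{1/p},e)$ and $n_\theta=p$. Let $\omega_\theta=\Fil^i_\tau/\Fil_\tau^{i-1}$ and $\omega=\bigotimes\omega_\theta$. The kernel $\cH_\theta$ of $\varpi_\gp-\theta(\varpi_\gp)$ on $H^1_{\rm dR}(A)_\tau/\Fil^{i-1}_\tau$ is locally free of rank two. There are exact sequences
\begin{gather}
0\to\omega_\theta\to\cH_\theta\to\upsilon_\theta\to0,\label{eq: Hodge}\\
0\to\upsilon_{\theta^-}^{n_\theta}\to\cH_\theta\to\omega_{\theta^-}^{n_\theta}\to0.\label{eq: conj}
\end{gather}
The first defines $\upsilon_\theta$. The second exists in characteristic $p$. Its maps are induced by the inclusion and by $\varpi_\gp$ if $i>1$, and by Frobenius and by $\mathrm{Ver}\circ\varpi_\gp^{1-e}$ if $i=1$. As $K$ is small, all these bundles descend to $\Xbar$. A product containing exactly one of $\omega_\theta,\upsilon_\theta$ for each $\theta$ descends to $X$. Comparing determinants shows that $\omega_\theta\otimes\upsilon_\theta$ is torsion on $\Xbar$. The canonical bundle of $\Xbar$ is $\bigotimes\omega_\theta\upsilon_\theta^{-1}$.

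The composite $\omega_\theta\to\omega^{n_\theta}_{\theta^-}$ is the partial Hasse invariant, and its divisor $Z_\theta$ is smooth and proper. This map and the composite $\upsilon_{\theta^-}^{n_\theta}\to\upsilon_\theta$ both have cokernel $\upsilon_\theta|_{Z_\theta}$. The complement of the $Z_\theta$ is the ordinary locus $\Xbar{}^{\ord}$, over which the two sequences split each other. The partial Frobenius $\Phi=\Phi_\gp$ is a finite endomorphism of $\Xbar$ through which the Frobenius morphism factors. It satisfies $\Phi^*Z_\theta=n_\theta Z_{\theta^-}$ for $\theta\in\Sigma_\gp$, and $\Phi^*Z_\theta=Z_\theta$ otherwise.

We write classes of line bundles additively, with rational coefficients. For a fixed $\gp$, enumerate $\Sigma_\gp$ periodically as $(\theta_i)_{i\in\ZZ}$ with $\theta_i^-=\theta_{i-1}$. Put $N_0=1$, $N_i=n_{\theta_i}N_{i-1}$ and $\lambda_i=\omega_{\theta_i}/N_i$. Then
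\begin{equation}\label{eq: lambda}
\lambda_{i+d_\gp}=\lambda_i/q,\qquad Z_{\theta_i}=N_i(\lambda_{i-1}-\lambda_i),\qquad\Phi^*\lambda_i=\lambda_{i-1}.
\end{equation}
In particular $\lambda_i$ is a positive combination of the $Z_\theta$ with $\theta\in\Sigma_\gp$, and so defines a class on $\Xbar{}^*$.

\begin{lem}\label{lem: positivity}
\begin{enumerate}
\item Each $\lambda_i^2$ is numerically trivial on $\Xbar{}^*$.
\item There are line bundles $A_\gp=\sum_{i=1}^{d_\gp}a_i\lambda_i$ on $\Xbar{}^*$ with the following properties. The sequence $(a_i)$, extended by $a_{i+d_\gp}=qa_i$, is positive and nondecreasing. The sum $\sum_\gp A_\gp$ is ample. On every integral closed subscheme, a positive multiple of $A_\gp$ has a nonzero section.
\end{enumerate}
\end{lem}

\begin{proof}
On $Z_{\theta_i}$ the two subbundles of $\cH_{\theta_i}$ coincide, so $\lambda_{i-1}+\lambda_i=0$ there. By \eqref{eq: lambda}, $\lambda_{i-1}^2=\lambda_i^2$, and hence $\lambda_i^2=q^2\lambda_i^2$. This proves (1).

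Put $\omega_\gp=\sum_{\Sigma_\gp}\omega_\theta$, and let $A_\gp$ be a sufficiently divisible multiple of
\[
N\omega_\gp+\sum_{k=0}^{e-1}(\Phi^k)^*\omega_\gp=\sum_{(\tau,i)\in\Sigma_\gp}\bigl(N+e+(i-1)(p-1)\bigr)\omega_{(\tau,i)} .
\]
The condition on $(a_i)$ is immediate. The class $\sum(i-1)\omega_{(\tau,i)}$ is ample relative to the map which forgets the flags, and $\omega$ is ample on the minimal compactification of its target. So $\sum A_\gp$ is ample for large $N$.

It remains to find a nonzero section of a multiple of $\omega_\gp$ on an integral closed subscheme $V$. If $V$ meets the cusps, it lies in no $Z_\theta$, and we use \eqref{eq: lambda}. Otherwise we use the generalized Hasse invariants of \cite{Box,GoKo}: for a family of principally quasi-polarized truncated Barsotti--Tate groups of level one, a power of the Hodge line bundle has a section on each reduced closed Ekedahl--Oort stratum which is invertible on the open stratum. Apply this to $A[\gp^e]$ over a finite \'etale cover of $V$, and take the norm.
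\end{proof}

\begin{lem}\label{lem: P1}
Let $\theta\in\Sigma_\gp$, with $e_\gp>1$. Let $\cL$ be a product of powers of the $\omega_{\theta'}$ and $\upsilon_{\theta'}$ with $\theta'\ne\theta,\theta^-$. Then $\cM=\omega\otimes\upsilon_\theta\otimes\cL$ has no cohomology on $Z_\theta$.
\end{lem}

\begin{proof}
Suppose first that $\theta=(\tau,i)$ with $i>1$. Then $Z_\theta$ is defined by $\varpi_\gp\Fil_\tau^i\subset\Fil_\tau^{i-2}$, and on it $\Fil_\tau^{i-1}$ is an arbitrary line in $\Fil_\tau^i/\Fil_\tau^{i-2}$. Forgetting this line makes $Z_\theta$ a $\PP^1$-bundle. On its fibres $\omega_{\theta^-}$ has degree $-1$, $\omega_\theta$ has degree $1$, and the other $\omega_{\theta'}$ have degree $0$. So $\cM$ has degree $-1$, and the result follows.

Now let $i=1$. Then $Z'=Z_{\theta^-}$ is a $\PP^1$-bundle as above, and $\Phi$ induces $\varphi:Z'\to Z=Z_\theta$. This is a purely inseparable map of height at most one between smooth varieties. By \cite{Ek}, it is flat, it is the quotient by a subbundle $\cG$ of the tangent bundle, and $K_{Z'}=\varphi^*K_Z+(p-1)\det\cG$.

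On a fibre $\ell$ of $Z'$, the bundles $\varphi^*\omega_{\theta^-}$ and $\varphi^*\omega_\theta$ have degrees $-1$ and $p$, and the other $\varphi^*\omega_{\theta'}$ have degree $0$. So $\varphi^*\cM$ has degree $-1$, and by adjunction $\varphi^*K_Z$ has degree $2(p-1)-2p=-2$. Hence $\cG|_\ell$ has degree $0$. The map $\varphi|_\ell$ is birational onto its image, so $\cG|_\ell$ injects into the trivial normal bundle of $\ell$. It is therefore trivial.

Each fibre power $Z'\times_Z\dots\times_ZZ'$ is a thickening of $Z'$ whose graded pieces are sums of tensor products of truncated symmetric powers of $\cG^\vee$. These are trivial on the fibres $\ell$, so $\cM$ has no cohomology on any fibre power. We conclude by flat descent.
\end{proof}

\subsection{Iwahori level and Hecke operators}\label{subsec: Iwahori}
Let $Y=Y_\gp$ be the model of level $K\cap K_0(\gp)$. It classifies isogenies $A\to A'$ respecting the flags, with kernel $C\subset A[\gp]$ of order $q$. The maps $\pi_1,\pi_2:Y\to X$ send such an isogeny to $A$ and $A'$. They are proper, and extend to minimal compactifications, where they are finite near the cusps \cite[\S3]{DiC}. We define $Y_\gP$ similarly. For $\theta\in\Sigma_\gp$ the isogeny induces
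\[
x_\theta:\pi_2^*\omega_\theta\to\pi_1^*\omega_\theta,\qquad y_\theta:\pi_2^*\upsilon_\theta\to\pi_1^*\upsilon_\theta .
\]
By the theory of local models \cite{ERX,DiKS}, $Y$ is locally smooth over the product of the schemes $\{x_\theta y_\theta=\theta(\varpi_\gp)\}$, and $\pi_2^*\cH_\theta\to\pi_1^*\cH_\theta$ has rank one at every point of $\Ybar$. In particular $\Ybar$ is reduced, and at each of its generic points exactly one of $x_\theta,y_\theta$ vanishes.

\begin{thm}[Diamond \cite{DiKS}]\label{thm: Diamond}
There is an isomorphism $\pi_2^*\omega\cong\pi_1^!\omega$, and $R\pi_{1*}\pi_2^*\omega$ is a vector bundle in degree zero. On the generic fibre, the resulting map $\mathrm{st}:\pi_{1*}\pi_2^*\omega\to\omega$ is pull-back along the isogeny followed by $q^{-1}$ times the trace.
\end{thm}

\begin{defn}
A \emph{Hecke sheaf} is a vector bundle $\cF$ on $\Xbar$ given by a functor of $(A,\Fil^\bullet)$ which is compatible with base change and contravariant for isogenies, those of degree prime to $p$ acting invertibly. It comes with maps $t_\gp:\pi_2^*\cF\to\pi_1^*\cF$ on $\Ybar_\gp$. We call $\cF$ \emph{null} if some $t_\gp$ is zero. We put
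\[
\bH^i(\cF)=H^i\bigl(\Xbar{}^*,\jmath_*(\omega\otimes\cF)\bigr)_\gm .
\]
\end{defn}

The trivial sheaf $\one$ gives parallel weight one. The sheaf $\omega_\theta\otimes\upsilon_\theta$ is null, and so is any tensor product with a null factor. We define $T_\gp$ on $\bH^i(\cF)$ as the map $t_\gp\pi_2^*$ into
\[
H^i\bigl(\Ybar{}^*,\jmath_*(\pi_2^*\omega\otimes\pi_1^*\cF)\bigr)=H^i\bigl(\Xbar{}^*,\jmath_*(\pi_{1*}\pi_2^*\omega\otimes\cF)\bigr),
\]
followed by $\mathrm{st}$. The same definitions apply over $\cO$ and $\cO/\varpi^m$. The $T_\gl$ are defined in the same way, and $S_\gl$ is pull-back along $A\to A/A[\gl]$ divided by the norm of $\gl$. This also defines an invertible operator $S_\gp$ when $\cF$ does not involve $\gp$. In weight one the operators $S$ factor through a ray class group of conductor prime to $p$, so each $S_\gp$ is equal to some $S_\gl$.

All these operators commute. Indeed, for $\gp\neq\gp'$ we have $Y_{\gp\gp'}=Y_\gp\times_{\pi_2,X,\pi_1}Y_{\gp'}$. This fibre product of Cohen--Macaulay schemes over a regular scheme has the expected dimension, so it is Tor-independent. By base change, $R\pi_{1*}\pi_2^*\omega$ is a vector bundle for $Y_{\gp\gp'}$ too, and $T_\gp T_{\gp'}$ is given by the above recipe for some map $\pi_{1*}\pi_2^*\omega\to\omega$ over $\cO$. That map is determined by its generic fibre, and so is symmetric in $\gp,\gp'$.

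Let $\bH^i_\ord(\cF)$ be the summand on which all the $T_\gp$ are invertible. It vanishes if $\cF$ is null. A short exact sequence of Hecke sheaves which splits over $\Xbar{}^\ord$ as a sequence of vector bundles remains exact after $\jmath_*$, and gives a long exact sequence for $\bH^*_\ord$. All the sequences we use are of this kind.

For a character $\chi$ of $\FF_\gp^\times$ and an $\FF_\gp$-vector space scheme $G$, let $\cI_\chi(G)$ be the $\chi$-eigenspace of the augmentation ideal of $G$. Put $\cI_\chi=\cI_\chi(A[\gp])$. This is a Hecke sheaf of rank $q+1$, defined over $\cO$. For trivial $\chi$ we denote it by $\cI_\gp$.

Over the ordinary locus, $A[\gp]$ is the disjoint union of its multiplicative part and of a scheme whose quotient by $\FF_\gp^\times$ classifies the \'etale complements of that part. So restriction of functions
\begin{equation}\label{eq: restriction}
\cI_\chi\to\pi_{1*}\cI_\chi(C)
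\end{equation}
is an isomorphism over the ordinary locus, as it is over the generic fibre.

\begin{lem}\label{lem: Raynaud}
\begin{enumerate}
\item Let $\chi=\prod\tau^{b_\tau}$, where the integers $0\le b_\tau\le p-1$ are not all zero. For any Hecke sheaf $\cF$, multiplication $\bigotimes_\tau\cI_\tau^{\otimes b_\tau}\to\cI_\chi$ induces an isomorphism on $\bH^*_\ord(\cF\otimes-)$.
\item Let $\theta=(\tau,e)$. The Hecke sheaf $\cI_\tau$ has a filtration, split over $\Xbar{}^\ord$, whose graded pieces are $\upsilon_\theta$, a null sheaf, and $\omega_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=A[\gp]/C\subset A'[\gp]$. As $Y$ is flat, the $\cI_\chi(G)$ are line bundles, and $\bigotimes\cI_\tau(G)^{b_\tau}\to\cI_\chi(G)$ is an isomorphism \cite{Ra}. On both sheaves in (1), $t_\gp$ factors through this line bundle. We thus get a map $\pi_2^*\cI_\chi\to\pi_1^*\bigotimes\cI_\tau^{\otimes b_\tau}$. It induces a map on cohomology in the direction opposite to multiplication, and both composites are $T_\gp$. This proves (1).

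For (2), taking differentials at the origin gives a surjection $\cI_\tau\to\omega_{A,\tau}/\varpi_\gp\to\omega_\theta$. Additive functions give a subbundle
\[
\upsilon_\theta\subset H^1(A,\cO_A)[\gp]_\tau=\Hom(A[\gp],\mathbb{G}_a)_\tau\subset\cI_\tau .
\]
The composite vanishes on $\Xbar{}^\ord$, because a multiplicative group has no nonzero additive functions. It therefore vanishes everywhere, and we get a three-step filtration. Over $\Xbar{}^\ord$, the surjection is split by the functions on the multiplicative part, and the injection by averaging over that part.

On $\cI_\tau$ the map $t_\gp$ has rank one. At a generic point of $\Ybar$ it is nonzero on one of the outer graded pieces, and so is zero on the middle one. As $\Ybar$ is reduced, the middle piece is null.
\end{proof}

For a module $H$ with commuting operators $T_\gp,S_\gp$, put
\[
\widetilde H=H[u_\gp:\gp\in\Sp]\big/\bigl(u_\gp^2-T_\gp u_\gp+S_\gp:\gp\in\Sp\bigr).
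\]

\begin{prop}\label{prop: doubling}
Let $H=\bH^i(\one)$. There is a $\bT$-linear injection $\widetilde H\to\bH^i_\ord(\bigotimes_\gp\cI_\gp)$ under which $u_\gp$ corresponds to $T_\gp$.
\end{prop}

\begin{proof}
We treat one prime $\gp$. The argument is unchanged by extra factors $\cI_{\gp'}$ and commutes with the operators at $\gp'\ne\gp$, so the general case follows by iteration.

Work first over $\cO$. By Raynaud's equations, evaluation at a nonzero point identifies the trivial eigenspace $\cI_1(C)$ with the Fitting ideal of $\omega_C$, which is $\pi_2^*\omega\otimes\pi_1^*\omega^{-1}$. So \eqref{eq: restriction} gives a map $\omega\otimes\cI_\gp\to\pi_{1*}\pi_2^*\omega$ of vector bundles. It is an isomorphism in codimension one, hence everywhere. Using the isogeny, we regard $q\pi_1^*\omega\subset\pi_2^*\omega\subset\pi_1^*\omega$.

Write $U$ for the operator $T_\gp$ on $\bH^i(\cI_\gp)=H^i(\Ybar{}^*,\jmath_*\pi_2^*\omega)_\gm$, and $T,S$ for the operators $T_\gp,S_\gp$ on $H$. Let $w$ be the automorphism $(A,C)\mapsto(A/C,A[\gp]/C)$ of $Y$, and identify $w^*\pi_2^*\omega$ with $\pi_1^*\omega$ as in the definition of $S_\gp$. By construction $U=\varsigma\circ w^*$, where $\varsigma:\pi_{1*}\pi_1^*\omega\to\pi_{1*}\pi_2^*\omega$ is a map of sheaves over $\cO$ given on the generic fibre by $g\mapsto\tr(g)-g$.

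Define $a=q\pi_1^*$ and $a'=\pi_2^*$ from $H$ to $\bH^i(\cI_\gp)$, and $b=\mathrm{st}$ in the other direction. Then $w^*a'=\pi_1^*S$, and $w^*a$ is $a'$ followed by the inclusion $\pi_2^*\omega\subset\pi_1^*\omega$. Identities between maps of sheaves can be checked on the generic fibre, and we find
\[
Ua=aT-a',\qquad Ua'=aS,\qquad ba=q+1,\qquad ba'=T .
\]
Hence $U^2a-UaT+aS=0$, and $a$ extends to $H[u]/(u^2-Tu+S)$. The image is ordinary since $u$ is invertible. The composite of $(a,a')$ with $(b,bU)$ has matrix
$\left(\begin{smallmatrix}q+1&T\\qT&(q+1)S\end{smallmatrix}\right)$,
which is invertible modulo $p$. This gives injectivity.
\end{proof}

\subsection{Cusps and $q$-expansions}
The following comparison is standard, and will be used without further mention.

\begin{lem}\label{lem: boundary}
Let $\cM$ be a line bundle on $X$ or on $X\otimes\cO/\varpi^m$ which is a product of powers of the $\omega_\theta$ and $\upsilon_\theta$. After localization at $\gm$, the maps
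\[
H^i(X^\tor,\cM(-\partial))\to H^i(X^*,\jmath_*\cM)\to H^i(X^\tor,\cM)
\]
are isomorphisms. Let $\cG$ be the product of such an $\cM$ over $\cO$ with sheaves $\cI_\chi$ at distinct primes. Then the map $H^i(\Xbar{}^*,(\jmath_*\cG)/\varpi)_\gm\to H^i(\Xbar{}^*,\jmath_*(\cG/\varpi))_\gm$ is an isomorphism.
\end{lem}

\begin{proof}
The completion of $X^\tor$ over a cusp is the quotient of a toric formal scheme, on which $\cM$ is trivial, by a group $V$ of units \cite{DiC}. The group $V$ permutes the totally positive exponents freely. Consequently the higher direct images of $\cM(-\partial)$ on $X^*$ vanish (see \cite[\S3.3.2]{Box}), and $q$-expansions without constant term lift from $\FF$ to $\cO$. By \eqref{eq: restriction}, the second statement also applies to $\cG$, using the cusps of Iwahori level.

All the kernels and cokernels in question are therefore built from subquotients of the cohomology of the groups $V$ with values in the constant terms. Let $\gl$ have a totally positive generator which is $1$ modulo a sufficiently divisible ideal. Then the two cusps of level $K_0(\gl)$ above a given cusp map back to it and have the same group $V$. So $T_\gl\equiv2$ and $S_\gl\equiv1$ on these cohomology groups. If $\gm$ were in their support, $\rhobar$ would be unipotent on the Galois group of an abelian extension of $F$, contradicting irreducibility.
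\end{proof}

Over the ordinary locus modulo $\varpi^m$, the scheme $Y$ has two parts, according as $C$ is \'etale or multiplicative. In parallel weight $k\geq 1$ this gives
\[
T_\gp=U_\gp+S_\gp V_\gp,
\]
where $S_\gp$ is divisible by $q^{k-1}$. On $q$-expansions, $V_\gp$ multiplies the indices of the coefficients by $\gp$, and $U_\gp$ is its usual left inverse \cite{DiC}. The next lemma takes the place of the explicit division by the Hasse invariant in \cite{GeKa13,Ka17}.

\begin{lem}\label{lem: poles}
A finite-dimensional subspace of $H^0(\Xbar{}^\ord,\omega)$ which is stable under all the $T_\gp$ lies in $H^0(\Xbar,\omega)$.
\end{lem}

\begin{proof}
Fix $\gp$. For $\theta\in\Sigma_\gp$, let $c_\theta$ be the largest order of pole along a component of $Z_\theta$ of a form in the subspace. Suppose that $c=\max c_\theta$ is positive.

The closure of the multiplicative part of $\Ybar$ is a copy of $\Xbar$ with $(\pi_1,\pi_2)=(1,\Phi)$. The closure of the \'etale part is its image under $w$, on which $(\pi_1,\pi_2)=(\Phi,1)$ up to an automorphism preserving each $Z_\theta$. Each closure meets the rest of $\Ybar$ in the reduced divisor $Z=\sum_{\Sigma_\gp}Z_\theta$. By adjunction, Theorem \ref{thm: Diamond} restricts on them to $\Phi^*\omega\cong\omega(Z)$ and $\omega\cong(\Phi^!\omega)(Z)$ respectively.

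Let $c_\theta=c$, and let $f$ attain this order. By the first isomorphism, $S_\gp V_\gp f$ has a pole of order $n_\theta c+1$ along $Z_{\theta^-}$. By the second, the pole of $U_\gp f$ there has order at most $\lceil(c_{\theta^{--}}+1)/n_{\theta^-}\rceil$. The pole of $T_\gp f$ has order at most $c$. This forces $n_\theta=n_{\theta^-}=1$ and $c_{\theta^{--}}=c$. Repeating the argument, we get $n_{\theta'}=1$ for all $\theta'\in\Sigma_\gp$, which is false.
\end{proof}

\section{Ordinary Cohomology}\label{sec: ordinary}

\subsection{Changing the weight}
For $\kappa\in\ZZ^\Sigma$, define the Hecke sheaf
\[
\cL_\kappa=\bigotimes_{\kappa_\theta>0}\omega_\theta^{\kappa_\theta}\otimes\bigotimes_{\kappa_\theta<0}\upsilon_\theta^{-\kappa_\theta}.
\]
We call $\kappa$ \emph{regular} if no $\kappa_\theta$ is zero. We write $\cF\sim\cF'$ if $\bH^*_\ord(\cF)\cong\bH^*_\ord(\cF')$, compatibly with degrees, with $\bT$, and with the $T_\gp$.

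Suppose that $\kappa_\theta\ne0$, and let $\kappa^\circ$ be obtained from $\kappa$ by lowering $|\kappa_\theta|$ by one. By \eqref{eq: conj}, $\cL_{\kappa^\circ}\otimes\cH_\theta$ is an extension of $\cL^+$ by $\cL^-$, where
\[
\cL^+=\cL_{\kappa^\circ}\otimes\omega_{\theta^-}^{n_\theta},\qquad\cL^-=\cL_{\kappa^\circ}\otimes\upsilon_{\theta^-}^{n_\theta}.
\]

\begin{lem}\label{lem: moves}
\begin{enumerate}
\item If $|\kappa_\theta|\ge2$, then $\cL_\kappa\sim\cL_{\kappa^\circ}\otimes\cH_\theta$.
\item If $\kappa^\circ_{\theta^-}$ is nonzero, of sign $\pm$, then $\cL_{\kappa^\circ}\otimes\cH_\theta\sim\cL^\pm$.
\item If $\theta\in\Sigma_\gp$ with $e_\gp>1$, $\kappa_\theta=\pm1$ and $\kappa_{\theta^-}=0$, then $\cL_\kappa\sim\cL^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the other graded piece given by \eqref{eq: Hodge} or \eqref{eq: conj} is null. In (3), use the map $\omega_\theta\to\omega_{\theta^-}^{n_\theta}$ or $\upsilon_{\theta^-}^{n_\theta}\to\upsilon_\theta$. It is an isomorphism near the cusps, and its cokernel contributes no cohomology by Lemma \ref{lem: P1}.
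\end{proof}

\begin{cor}\label{cor: independence}
Let $\kappa$ be regular, with signs $\epsilon\in\{\pm1\}^\Sigma$. Let $P$ be the set of $\gp$ such that $|\kappa_\theta|\ge2$ for some $\theta\in\Sigma_\gp$.
\begin{enumerate}
\item If $\gp\in P$ and $\theta\in\Sigma_\gp$, then raising $|\kappa_\theta|$ by a multiple of $q-1$ does not change $\bH^*_\ord(\cL_\kappa)$.
\item There are characters $\chi_\gp$ such that $\cL_\kappa\sim\cL_\epsilon\otimes\bigotimes_{\gp\in P}\cI_{\chi_\gp}$.
\end{enumerate}
\end{cor}

\begin{proof}
By parts (1) and (2) of the lemma, the vector $(|\kappa_\theta|-1)_{\theta\in\Sigma_\gp}$ matters only through its class in the commutative monoid with generators $[\theta]$ and relations $[\theta]=n_\theta[\theta^-]$. This monoid is generated by any one $[\theta]$, subject to $[\theta]=q[\theta]$. Its nonzero elements thus form a cyclic group of order $q-1$, which gives (1). Each of them can be written $\sum b_\tau[(\tau,e)]$ with $0\le b_\tau\le p-1$. Now (2) follows from Lemma \ref{lem: Raynaud}, since $\cL_\epsilon\otimes\bigotimes\cI_\tau^{\otimes b_\tau}$ has just one graded piece which is not null, namely the line bundle of the corresponding weight.
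\end{proof}

\subsection{A vanishing theorem}\label{subsec: vanishing}

\begin{defn}
A weight $\kappa$ is \emph{admissible at $\gp$} if $\kappa_\theta\ne0$ for all $\theta\in\Sigma_\gp$, and either $|\kappa_\theta|\ge2$ for some $\theta\in\Sigma_\gp$, or $\sum_{\Sigma_\gp}\kappa_\theta=0$. It is \emph{admissible} if this holds for all $\gp$.
\end{defn}

\begin{thm}\label{thm: vanishing}
Let $\kappa$ be admissible, and $J=\{\theta:\kappa_\theta<0\}$. Then $\bH^i_\ord(\cL_\kappa)=0$ for $i\ne|J|$.
\end{thm}

We need two lemmas. The first is in the spirit of \cite{Ku}.

\begin{lem}\label{lem: Fujita}
Let $A,B$ be line bundles on a projective $\FF$-scheme, with $A$ ample. Let $\cG$ be a coherent sheaf and $\nu\geq-1$. For every integral closed subscheme $V$ of the support of $\cG$, suppose that a positive power of $B$ has a nonzero section on $V$, and that $B^{\nu+1}\cdot V=0$ if $\dim V=\nu+1$. Then for all large $N$ we have $H^i(\cG\otimes A^N\otimes B^k)=0$ for every $i>\nu$ and every $k\in\ZZ$.
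\end{lem}

\begin{proof}
We use induction on $\nu$; for $\nu=-1$ the support is empty. By d\'evissage we may assume that $\cG$ is torsion-free on an integral $V$. The first hypothesis, applied to curves, shows that $B$ is nef on $V$. So for large $N$ the vanishing holds for all $k\ge0$, by Fujita's theorem \cite{Fu}.

Let $D$ be the divisor of a nonzero section of $B^c$ on $V$. If $V'\subset D$ has dimension $\nu$, then a multiple of $A^{\dim D-\nu}\cdot D$ is represented by an effective cycle containing $V'$. The intersection of this cycle with $B^\nu$ is zero by hypothesis, so $B^\nu\cdot V'=0$. Thus the induction hypothesis applies to $\cG|_D$. For $i>\nu$, it shows that $H^i(\cG\otimes A^N\otimes B^k)$ injects into $H^i(\cG\otimes A^N\otimes B^{k+c})$ for all $k$.
\end{proof}

Fix $J\subset\Sigma$, and let $\epsilon_\theta$ be $-1$ on $J$ and $1$ elsewhere. Put
\[
j_\gp=|J\cap\Sigma_\gp|,\qquad\mu=\sum_\gp\min(j_\gp,d_\gp-j_\gp),\qquad\nu=|J|-\mu=\sum_\gp\max(0,2j_\gp-d_\gp).
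\]
Let $\Sp_+=\{\gp:2j_\gp<d_\gp\}$. Let $A_+$ be the sum of the $A_\gp$ over $\Sp_+$, and $B$ the sum of the others. Let $Y_J\subset\Ybar_\gP$ be defined by $x_\theta=0$ for $\theta\in J$ and $y_\theta=0$ for $\theta\notin J$. If $\mu>0$, then $Y_J$ misses the ordinary locus, and so is proper.

Put $r=d+1$. Let $W$ be the reduced scheme of chains of $2r$ composable isogenies in $Y_J$, and $\pr_0,\dots,\pr_{2r}:W\to\Xbar$ the maps giving the successive abelian schemes. Let $M\subset\Xbar\times\Xbar$ be the image of $(\pr_r,\pr_{2r})$.

\begin{lem}\label{lem: chains}
Suppose that $\mu>0$.
\begin{enumerate}
\item On $W$ we have $\pr_r^*A_+=\sum c_\theta\,\pr_{2r}^*\omega_\theta$ with rational $c_\theta\ge0$, the sum being over the $\theta\notin J$ above $\Sp_+$.
\item The class $(\pr_r^*B)^{\nu+1}$ is numerically trivial on $W$.
\item The fibres of $\pr_r:M\to\Xbar$ have dimension at most $\mu$.
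\end{enumerate}
\end{lem}

\begin{proof}
On $Y_J$, let $\cN_\theta$ be the line bundle which is the image of $\pi_2^*\cH_\theta\to\pi_1^*\cH_\theta$. By \eqref{eq: Hodge}, it is $\pi_1^*\omega_\theta$ if $\theta\notin J$, and $\pi_2^*\upsilon_\theta$ if $\theta\in J$. By \eqref{eq: conj}, it is $\pi_2^*\omega_{\theta^-}^{n_\theta}$ if $\theta^-\notin J$, and $\pi_1^*\upsilon_{\theta^-}^{n_\theta}$ if $\theta^-\in J$. Fix $\gp$, write $\epsilon_i=\epsilon_{\theta_i}$, and put $\xi_i(k)=\epsilon_i\pr_k^*\lambda_i$. Comparing the two descriptions gives, for $0\le k<2r$,
\begin{equation}\label{eq: strands}
\begin{aligned}
\xi_i(k+1)&=\xi_{i+1}(k)&&\text{if }(\epsilon_i,\epsilon_{i+1})=(+,+),\\
\xi_i(k)&=\xi_{i+1}(k+1)&&\text{if }(\epsilon_i,\epsilon_{i+1})=(-,-),\\
\xi_i(k+1)&=\xi_{i+1}(k+1)&&\text{if }(\epsilon_i,\epsilon_{i+1})=(+,-),\\
\xi_i(k)&=\xi_{i+1}(k)&&\text{if }(\epsilon_i,\epsilon_{i+1})=(-,+).
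\end{aligned}
\end{equation}
These relations join the pairs $(i,k)$ into paths, along which $\xi$ is constant. A path can end only at $k=0$ or $k=2r$.

Consider the walk on $\ZZ$ with steps $\epsilon_i$, and let $h_i$ be the height of the midpoint of its $i$-th step. The walk rises by $d_\gp-2j_\gp$ in each period, and $k+h_i$ is constant along each path. Successive steps of the same height have opposite signs and are at most a period apart. Since $r>d_\gp$, it follows that $\xi_i(r)$ depends only on $h_i$.

(1) Let $\gp\in\Sp_+$. Match each downward step $i'$ with the next step $i>i'$ of the same height. Then $\pr_r^*\lambda_{i'}=-\pr_r^*\lambda_i$. As $a_i\ge a_{i'}$ and the terms $a_i\lambda_i$ are periodic, $\pr_r^*A_\gp$ is a nonnegative combination of the $\xi_i(r)$. Follow the path through $(i,r)$ in the direction of decreasing $i$. On it $k\ge r-d_\gp>0$, and the heights tend to $-\infty$. So it ends at some $(i'',2r)$, necessarily with $\epsilon_{i''}=1$.

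(2) Let $\gp\notin\Sp_+$. By \eqref{eq: lambda}, changing the height by $2j_\gp-d_\gp$ multiplies $\xi_i(r)$ by $q^{\pm1}$. So the $\xi_i(r)$ are spanned by $2j_\gp-d_\gp$ of them; in particular they vanish if $2j_\gp=d_\gp$. Thus $\pr_r^*B$ is a combination of $\nu$ classes of square zero, by Lemma \ref{lem: positivity}.

(3) The path ending at $(i,2r)$ either meets $k=r$, or has another end $(i',2r)$ with $\epsilon_{i'}=-\epsilon_i$. Up to periodicity there are at most $\min(j_\gp,d_\gp-j_\gp)$ paths of the second kind. On a fibre of $\pr_r$ the classes of the first kind vanish. So the ample class $\pr_{2r}^*(A_++B)$ on such a fibre in $M$ is numerically a combination of $\mu$ classes of square zero. Its $(\mu+1)$-st power is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
Put $\cM=\omega\otimes\cL_\kappa$. By admissibility and Corollary \ref{cor: independence}(1), we may raise $|\kappa_\theta|$ by sufficiently divisible amounts at all primes with $2j_\gp\ne d_\gp$.

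Suppose first that $\mu=0$. Then $B$ is a combination of $|J|$ classes of square zero. Lemma \ref{lem: Fujita}, with $A=A_++B$ and $k=-N$, shows that $\jmath_*\cM\otimes A_+^N$ has no cohomology above degree $|J|$ for large $N$. This gives the vanishing for $i>|J|$. Next exchange the roles of $A_+$ and $B$, and apply the lemma to the direct image on $\Xbar{}^*$ of the Serre dual of $\cM$ on $\Xbar{}^\tor$, whose higher direct images vanish. We find that $H^i(\Xbar{}^\tor,\cM\otimes B^{-N})=0$ for $i<|J|$.

Now let $\mu>0$, and put $T=\prod T_\gp$. On $\Ybar_\gP$, the map $\pi_2^*\cL_\kappa\to\pi_1^*\cL_\kappa$ is divisible by $\prod_{\theta\notin J}x_\theta\prod_{\theta\in J}y_\theta$, and so is killed by the ideal of $Y_J$. Hence $T$ is pull-back to $Y_J$ followed by a morphism $R\pi_{1*}(\pi_2^*\cM|_{Y_J})\to\cM$. As $Y_J$ is proper, this also describes $T$ on $H^i(\Xbar{}^\tor,\cM)$.

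On $(\Xbar{}^\tor)^{2r+1}$, let $\cE$ be the derived tensor product of the pull-backs of $R(\pi_1,\pi_2)_*\cO_{Y_J}$ from consecutive pairs of factors. It is a bounded coherent complex supported on the image of $W$, and it receives a map from the structure sheaf. By base change and the projection formula, $T^{2r}$ factors through the induced map $H^i(\cM)\to H^i(\cE\otimes\pr_{2r}^*\cM)$. The complex $R(\pr_r,\pr_{2r})_*\cE$ is supported on $M$. So the map to it from the structure sheaf factors through $\cO_{M'}$, for a thickening $M'$ of $M$ which does not depend on $\kappa$. Thus $T^{2r}$ factors through $H^i(M',\pr_{2r}^*\cM)$.

Numerically trivial line bundles on a projective scheme over a finite field are torsion. By Lemma \ref{lem: chains}(1), raising the $\kappa_\theta$ by $Nc_\theta$, for sufficiently divisible $N$, therefore replaces the last group by
\[
H^i(M',\pr_{2r}^*\cM\otimes\pr_r^*A_+^N).
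\]
The sheaves $R^b\pr_{r*}(\pr_{2r}^*\cM|_{M'})$ vanish for $b>\mu$ by Lemma \ref{lem: chains}(3). They satisfy the hypotheses of Lemma \ref{lem: Fujita}, by Lemmas \ref{lem: positivity} and \ref{lem: chains}(2). So for large $N$ the group is zero when $i>\mu+\nu=|J|$.

Finally, the transpose of $T$ under Serre duality is an operator of the same shape on the Serre dual of $\cM$, with $\pi_1$ and $\pi_2$ exchanged. The relations \eqref{eq: strands} are preserved by $k\mapsto2r-k$, $\epsilon\mapsto-\epsilon$. So the same argument applies to the transpose, with $\Sigma-J$ in place of $J$. After raising the $|\kappa_\theta|$ for $\theta\in J$ at the primes with $2j_\gp>d_\gp$, the transpose is nilpotent in degrees greater than $d-|J|$. This gives the vanishing for $i<|J|$.
\end{proof}

\subsection{Congruences with weight two}
Let $\gb\subset\bT[u_\gp:\gp\in\Sp]$ be the annihilator of the space of ordinary cusp forms over $\cO$ of parallel weight two and level $K\cap K_1(\gP)$, localized at $\gm$, with $u_\gp$ acting as $U_\gp$. On $\bH^*_\ord(\cF)$ we let $u_\gp$ act as $T_\gp$.

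\begin{prop}\label{prop: congruence}
There is an integer $c$, depending only on $F$ and $p$, such that $\gb^c$ kills $\bH^*_\ord(\bigotimes_\gp\cI_\gp)$.
\end{prop}

\begin{proof}
Call a Hecke sheaf (or a weight) \emph{good} if its ordinary cohomology is killed by a power of $\gb$ which is independent of $K$ and $\gm$. If two terms of a short exact sequence are good, so is the third.

\emph{Step 1: admissible weights are good.} By Corollary \ref{cor: independence}(2), we may replace $\cL_\kappa$ by $\cF=\cL_\epsilon\otimes\bigotimes_P\cI_{\chi_\gp}$, which is defined over $\cO$. Its ordinary cohomology modulo $\varpi$ lies in the single degree $|J|$. By Lemma \ref{lem: boundary} and Nakayama's lemma, its ordinary cohomology over $\cO$ is torsion-free and surjects onto $\bH^*_\ord(\cF)$.

On the generic fibre, $\cI_\chi$ is a summand of the direct image of the structure sheaf from level $K_1(\gp)$, and our $T_\gp$ becomes the usual $U_\gp$. The cuspidal cohomology of $\omega\otimes\cL_\epsilon$ in degree $|J|$ is isomorphic, as a Hecke module, to the space of cusp forms of parallel weight two \cite{Ha}. At the primes outside $P$, the operator $T_\gp$ is congruent modulo $p$ to the unit root, which is $U_\gp$ on the ordinary stabilization. Hence $\gb$ kills $\bH^*_\ord(\cF)$.

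\emph{Step 2: the weights which occur.} By Lemma \ref{lem: Raynaud} with all $b_\tau=p-1$, it suffices to treat the weights with $\kappa_{(\tau,e)}=\pm(p-1)$ for all $\tau$ and all other entries zero. These are admissible at the primes with $e=1$. We deal with the other primes one at a time. So fix $\gp$ with $e>1$, fix the entries outside $\Sigma_\gp$, and suppose that all such weights which are admissible at $\gp$ are good. We show that $\kappa$ is good whenever $\|\kappa\|=\sum_{\Sigma_\gp}|\kappa_\theta|$ is even and positive.

\emph{Step 3: all entries on $\Sigma_\gp$ are $\pm1$.} Fix $\theta\in\Sigma_\gp$. By Lemma \ref{lem: moves}(2), $\cL_{\kappa^\circ}\otimes\cH_\theta$ is equivalent to the line bundle of a weight with entry $0$ at $\theta$ and an entry of size $1+n_\theta$ at $\theta^-$. Apply parts (1) and (2) of that lemma at $\theta^-,\theta^{--},\dots$ in turn, going once round $\Sigma_\gp$. At the last stage only part (1) applies, and it leaves an extension of two line bundles whose weights have no zero entry on $\Sigma_\gp$. Along the way we have used some $\theta'$ with $n_{\theta'}=p$, so these weights have $\|\cdot\|>d_\gp$. They are therefore admissible at $\gp$, and $\cL_{\kappa^\circ}\otimes\cH_\theta$ is good.

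By \eqref{eq: Hodge}, changing the sign of $\kappa_\theta$ now does not affect whether $\kappa$ is good. As $d_\gp=\|\kappa\|$ is even, we can change signs until the entries on $\Sigma_\gp$ sum to zero. The weight is then admissible at $\gp$.

\emph{Step 4: induction on the number of zero entries on $\Sigma_\gp$.} If there are none, $\kappa$ is admissible at $\gp$ or is covered by Step 3. Note that the operations of Lemma \ref{lem: moves} raise $\|\kappa\|$ by $0$ or $p-1$, and so preserve its parity.

Suppose that there is a zero entry, and that $|\kappa_\theta|\ge2$ for some $\theta\in\Sigma_\gp$. Apply parts (1) and (2) at $\theta,\theta^-,\dots$ until a zero entry is reached. This expresses $\cL_\kappa$, up to equivalence, as an extension of two line bundles whose weights have fewer zeros.

Otherwise all entries are $0$ or $\pm1$, and part (3) applies at some $\theta$. It preserves the number of zeros. If $n_\theta=1$, it lowers $\sum i\,|\kappa_{(\tau,i)}|$. So after finitely many applications we use it with $n_\theta=p$. This creates an entry $\pm p$, and we are in the previous case.
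\end{proof}

\section{The main Theorems}

\subsection{The statements}
Recall that $p>2$, and that $F$ is any totally real field of degree $d>1$.

\begin{thm}\label{thm: main}
Let $\rhobar$ be modular, satisfy {\rm(TW)}, and be unramified above $p$. Let $\gn$ be as in \eqref{eq: level}, with $\cS$ large enough that $K=K_1(\gn)$ is small, and adjoin to $\gm$ the operators $U_\gl$ for $\gl|\gn$. Then
\[
\dim_\FF H^i(\Xbar{}^\tor,\omega)_\gm\ge\binom di\qquad\text{for all }0\le i\le d.
\]
\end{thm}

By Corollary \ref{cor: level}, the bound is exactly what one newform of weight one in characteristic zero contributes at this level.

\begin{thm}\label{thm: converse}
Let $\rhobar$ be absolutely irreducible, let $K$ be small, and suppose that $H^*(\Xbar{}^\tor,\omega)_\gm\ne0$.
\begin{enumerate}
\item The representation $\rhobar$ is modular. For each $\gp|p$, the semisimplification of $\rhobar|_{G_{F_\gp}}$ is a sum of two unramified characters. If they are distinct, $\rhobar$ is unramified at $\gp$.
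\item Suppose that they are distinct for all $\gp$, and that $\rhobar$ satisfies {\rm(TW)}. Then $\dim H^i(\Xbar{}^\tor,\omega)_\gm\ge\binom di$ for all $i$, at the same level $K$. Moreover, for all $i$ and $m$, the Hecke algebra of $H^i(X^\tor\otimes\cO/\varpi^m,\omega)_\gm$ carries a lift of $\rhobar$ which is unramified above $p$ and has trace $T_\gl$ at $\Frob_\gl$ for $\gl\notin\cS$.
\end{enumerate}
\end{thm}

\subsection{Local-global compatibility}
Put $D=\prod_\gp(T_\gp^2-4S_\gp)$.

\begin{prop}\label{prop: LGC}
Let $\TT$ be the algebra generated by $\bT$ and the $T_\gp$ acting on $H=\bH^*(\one)$. There are an ideal $\gJ\subset\TT$ with $\gJ^{c(d+1)}=0$ and a lift $\rho:G_F\to\GL_2(\TT/\gJ)$ of $\rhobar$, obtained from the ordinary forms of weight two, such that
\[
(T_\gp^2-4S_\gp)(\rho(\sigma)-1)=0
\]
for all $\gp$ and all $\sigma$ in the inertia group at $\gp$. The same holds if $H$ is the direct sum of these groups over several levels containing $K$.
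\end{prop}

\begin{proof}
The algebra $\widetilde\TT$ is free over $\TT$ and acts faithfully on $\widetilde H$. By Propositions \ref{prop: doubling} and \ref{prop: congruence}, $\gb^c\widetilde\TT=0$. This remains true for several levels, because $\gb$ can only grow when $K$ does. Let $w_\gp$ be the automorphism $u_\gp\mapsto T_\gp-u_\gp$ of $\widetilde\TT$ over $\TT$. Let $\widetilde\gJ$ be the sum of $\gb\widetilde\TT$ and its images under the $w_\gp$, and put $\gJ=\widetilde\gJ\cap\TT$.

The representation over $\bT/(\gb\cap\bT)$ gives $\rho$. By the Chebotarev density theorem, $\det\rho$ is the character defined by the operators $S$. It is thus unramified at $\gp$, with $\det\rho(\phi)=S_\gp$. By \eqref{eq: ordinary}, both $(\rho(\sigma)-1)(\rho(\phi)-u_\gp)$ and its image under $w_\gp$ vanish modulo $\widetilde\gJ$. Subtracting, we see that $2u_\gp-T_\gp$ kills $\rho(\sigma)-1$. Its square is $T_\gp^2-4S_\gp$.
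\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: converse}(1)]
A maximal ideal of $\widetilde\TT$ contains $\gb$, so $\rhobar$ comes from an ordinary form of weight two. Hence $\rhobar|_{G_{F_\gp}}$ has the quotient $\ur(u_\gp)$. Its determinant is $\ur(S_\gp)$, so its other character is $\ur(T_\gp-u_\gp)$. If the two are distinct, then $T_\gp^2-4S_\gp$ is nonzero in the residue field, and the proposition applies.
\end{proof}

In degree zero there is an exact statement. It is due to Deo--Dimitrov--Wiese \cite{DDW} for the levels $K_1(\gn)$. We need it for other levels, so we include a proof.

\begin{lem}\label{lem: degree zero}
The Hecke algebra of $H=H^0(X\otimes\cO/\varpi^m,\omega)_\gm$ carries a lift of $\rhobar$, obtained from ordinary forms in characteristic zero, which is unramified above $p$.
\end{lem}

\begin{proof}
Multiplication by a lift of a large power of the Hasse invariant embeds $H$ in the reduction of a space of cusp forms of large weight, on which $T_\gp$ acts as $U_\gp$. On $q$-expansions of weight one we have $U_\gp^2-U_\gp T_\gp+S_\gp=0$. So the embedding extends to a map from $\widetilde H$ to the ordinary part, with $u_\gp$ acting as $U_\gp$.

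The kernel is stable under $T_\gp=u_\gp+S_\gp u_\gp^{-1}$. If it is nonzero then, after enlarging $\cO$, it contains a common eigenvector killed by $\varpi$. This has the form $\prod(u_\gp-\beta_\gp)f$, where $f\in H$ is nonzero, $T_\gp f=(\alpha_\gp+\beta_\gp)f$ and $S_\gp f=\alpha_\gp\beta_\gp f$. But its image $\prod\alpha_\gp(1-\beta_\gp V_\gp)f$ is nonzero, as one sees from a nonzero coefficient of $f$ whose index has least norm. So the map is injective, and \eqref{eq: ordinary} holds on $\widetilde H$. As before $\det\rho(\sigma)=1$, and the coefficient of $u_\gp$ in the first relation gives $\rho(\sigma)=1$.
\end{proof}

\subsection{Patching}
In this subsection $\rhobar$ is as in Theorem \ref{ithm: main}, and $K$ is any small level. Put $h^i=\dim\bH^i(\one)$. We recall the construction of \cite[\S6]{CG} and \cite[\S5]{ERX}.

Let $\Gamma$ be the maximal $p$-quotient of the narrow ray class group defined by the scalars in $K$. We consider lifts whose determinant is $\psi$ times a character of $\Gamma$. As $p$ is odd, each is uniquely the twist of a lift of determinant $\psi$ by a character of $\Gamma$. For $v\in\cS$, let $R_v$ be the universal ring for lifts of $\rhobar|_{G_{F_v}}$ with determinant $\psi$.

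By \cite[Proposition 3.2.5]{Ki}, there are an integer $s$ and, for each $n$, a set $Q_n$ of $s$ Taylor--Wiles primes of norm $1$ modulo $p^n$ with the following property. The ring of deformations of the above kind, unramified outside $\cS\cup Q_n$ and framed at $\cS$, is a quotient of
\[
R_\infty=\Bigl(\widehat{\bigotimes}_{v\in\cS}R_v\Bigr)[[x_1,\dots,x_{s-d+|\cS|-1}]][\Gamma].
\]
Let $S_\infty=\cO[[\ZZ_p^s]][[z_1,\dots,z_{4|\cS|-1}]]$, and let $R_\infty^\ur$ be the quotient of $R_\infty$ which is unramified above $p$. For $v\nmid p$, the ring $R_v$ is flat and reduced of relative dimension $3$ \cite[Theorem 2.5]{Sh}. The unramified quotient of $R_\gp$ is formally smooth of relative dimension $3$. So $R_\infty^\ur$ is flat and generically reduced, and
\begin{equation}\label{eq: dimension}
\dim R_\infty^\ur=\dim S_\infty-d .
\end{equation}

Let $\Delta_n\cong(\ZZ/p^n)^s$ be a quotient of $\prod_{\gq\in Q_n}(\cO_F/\gq)^\times$. Let $K_n\subset K\cap K_0(Q_n)$ be the subgroup on which the ratio of the diagonal entries is trivial in $\Delta_n$. Define $\gm_n$ as usual, by choosing an eigenvalue of $\rhobar(\Frob_\gq)$ for each $U_\gq$.

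The cover of toroidal compactifications with group $\Delta_n$ is \'etale. So the dual of $R\Gamma(X_{K_n}^\tor,\omega(-\partial))_{\gm_n}$ is represented by a minimal complex of free $\cO[\Delta_n]$-modules in homological degrees $0,\dots,d$. Its coinvariants compute the cohomology at the intermediate levels. At level $K\cap K_0(Q_n)$ this cohomology is that of level $K$ localized at $\gm$, by the structure of the Iwahori--Hecke algebra \cite[\S5]{KT}. Thus the $i$-th term has rank $h^i$.

We represent $D$ by an endomorphism of each complex, add the framing variables, and patch. The result is a complex $P_\infty$ of free $S_\infty$-modules of ranks $h^0,\dots,h^d$, with an endomorphism $D$. It has the following properties.
\begin{itemize}
\item[(a)] The ring $S_\infty$ acts on $H_0(P_\infty)$ through an action of $R_\infty^\ur$.
\item[(b)] If a prime $\mathfrak y$ of $S_\infty[D]$ lies in the support of $H_*(P_\infty)$, and contains $\varpi$ but not $D$, then $\dim S_\infty[D]/\mathfrak y\le\dim S_\infty-d-1$.
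\end{itemize}

Property (a) follows from Lemma \ref{lem: degree zero}. For (b), note that $H_*(P_\infty/\varpi)$ is an inverse limit of framed duals of groups $\bH^*(\one)$ at intermediate levels. Their Hecke algebras patch to a finite $S_\infty$-algebra $\TT_\infty$ acting faithfully on it. The exponent in Proposition \ref{prop: LGC} does not depend on the level. So we obtain a map $R_\infty\to(\TT_\infty)_{\rm red}$, through which $S_\infty$ acts, and which factors through $R_\infty^\ur/\varpi$ once $D$ is inverted. Now apply \eqref{eq: dimension}. In both (a) and (b), compatibility with the action of $\Delta_n$ is inherited from the forms in characteristic zero.

\begin{prop}\label{prop: Betti}
If $D$ is not nilpotent on $H_*(P_\infty/\varpi)$, then $h^i\ge\binom di$ for all $i$.
\end{prop}

\begin{proof}
Let $\Lambda=S_\infty[D]$, viewed as a finite $S_\infty$-algebra of endomorphisms of $P_\infty$. By assumption there is a prime $\mathfrak y$ as in (b). Let $\mathfrak w\subset\mathfrak y$ be minimal in the support of $H_*(P_\infty)$. We may shrink $\mathfrak y$ so that it is minimal over $(\mathfrak w,\varpi)$. Then $\dim\Lambda/\mathfrak w\le\dim S_\infty-d$, so $\mathfrak s=\mathfrak w\cap S_\infty$ has height at least $d$.

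Let $\widehat S$ be the completed local ring of $S_\infty$ at $\mathfrak s$, and $P'$ the summand of $P_\infty\otimes\widehat S$ belonging to $\mathfrak w$. This is a complex of finite free modules of length at most $d$, whose homology is nonzero and of finite length. By the acyclicity lemma it resolves $H_0(P')$. By the Auslander--Buchsbaum formula, $\mathfrak s$ has height exactly $d$.

Consider the image of $R_\infty^\ur$ in the endomorphisms of $H_0(P_\infty)$. By \eqref{eq: dimension}, its primes above $\mathfrak s$ are minimal primes of $R_\infty^\ur$. Its localization at $\mathfrak s$ is therefore a product of fields, and $\mathfrak s$ kills $H_0(P')$. So $P'$ resolves a nonzero vector space over the residue field of a regular local ring of dimension $d$. It thus contains the Koszul complex as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: converse}(2)]
By part (1), $\rhobar$ is modular and unramified above $p$, and $D$ is invertible. The bound follows from Proposition \ref{prop: Betti}. Its proof now applies to every minimal prime of the support, so $H_*(P_\infty)$ has codimension $d$. By \cite[Lemma 6.2]{CG}, $P_\infty$ resolves $H_0(P_\infty)$.

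We conclude as in \cite{ERX}. Patching each $T_\gl$ along with $D$ gives a Hecke-equivariant isomorphism
\[
H^i(X^\tor\otimes\cO/\varpi^m,\omega)_\gm^\vee\cong\Tor_i^{S_\infty}(H_0(P_\infty),\cO/\varpi^m).
\]
By Lemma \ref{lem: degree zero}, the patched global deformation ring unramified above $p$ acts on $H_0(P_\infty)$, with $T_\gl$ acting as the trace of $\Frob_\gl$. On the right-hand side it acts through its quotient by the augmentation ideal of $S_\infty$. This quotient classifies deformations of $\rhobar$ unramified outside $\cS-\Sp$.
\end{proof}

\subsection{The proof of Theorem \ref{thm: main}}
Take $K=K_1(\gn)$. By Proposition \ref{prop: Betti}, it suffices to show that $D$ is not nilpotent on $H_0(P_\infty)/\varpi$. As in \cite{Gro90,GeKa13,Ka17}, we will obtain forms of weight one from ordinary forms of weight $p$.

Let $\TT'_n$ be the full Hecke algebra of the ordinary cusp forms of parallel weight $p$ and level $K_n$, localized at $\gm_n$. By the $q$-expansion principle, the dual of this space is free of rank one over $\TT'_n$. (To speak of $q$-expansions at level $K_n$ we may need an unramified extension of scalars. This affects neither that statement nor the nilpotence of $D$.) By Theorem \ref{thm: vanishing}, the ordinary cohomology of weight $p$ lies in degree zero. Hence $\TT'_n$ is free over $\cO[\Delta_n]$, of rank independent of $n$. We patch these algebras, at the same time as the complexes above, to a finite free $S_\infty$-algebra $\TT'_\infty$.

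Define $R'_\infty$ like $R_\infty$, but with determinant $\psi\varepsilon^{p-1}$. By Corollary \ref{cor: level}, the $U_\gl$ with $\gl|\gn$ vanish in $\TT'_n$. So $\TT'_\infty$ is a quotient of $R'_\infty[u_\gp:\gp\in\Sp]$. By Theorem \ref{thm: lifts}, it has a nonzero local factor for each choice $\alpha=(\alpha_\gp)$ of Frobenius eigenvalues.

That factor is a quotient of the ring obtained from $R'_\infty$ by replacing each $R'_\gp$ with $R_\gp^{\alpha_\gp}$. This ring has dimension at most $\dim S_\infty$, so the spectrum of the factor contains one of its irreducible components. By Lemma \ref{lem: local} and \cite[Lemma 3.3]{BGHT}, such a component is the product of all the $\Spec R_\gp^{\alpha_\gp}$ with a component of the remaining factor of $R'_\infty$.

For each $\gp$, put $\rhobar(\Frob_\gp)$ in triangular form and multiply it by $\mathrm{diag}(1+t,(1+t)^{-1})$. This defines an unramified lift over $\FF[[t]]$, with the same determinant, whose Frobenius eigenvalues $\alpha_\gp(t),\beta_\gp(t)$ are distinct. Define $R'_\infty\to\FF[[t]]$ by these lifts above $p$, and by the residue map on the remaining factor.

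By the description of the components, each extension of this map which sends every $u_\gp$ to $\alpha_\gp(t)$ or $\beta_\gp(t)$ factors through $\TT'_\infty$. The ring
\[
E=\FF[[t]][u_\gp:\gp\in\Sp]\big/\bigl((u_\gp-\alpha_\gp(t))(u_\gp-\beta_\gp(t)):\gp\in\Sp\bigr)
\]
embeds in the product of the corresponding copies of $\FF[[t]]$. We therefore get a homomorphism $\TT'_\infty\to E$.

Fix $m\ge1$. For suitable $n\ge m$ we obtain a homomorphism $\TT'_n\to E/t^m$. It sends $T_\gp$ to $u_\gp$, $S_\gl$ to $\det\rhobar(\Frob_\gl)$, and all the operators away from $p$ into $\FF[t]/t^m$. Let $g$ be the corresponding normalized eigenform of weight $p$.

Let $f$ be the formal $q$-expansion over $\FF[t]/t^m$ which has the same Euler factors as $g$ away from $p$, and the factor $(1-\alpha_\gp(t)V_\gp)^{-1}(1-\beta_\gp(t)V_\gp)^{-1}$ at each $\gp$. Putting $u'_\gp=\alpha_\gp(t)+\beta_\gp(t)-u_\gp$, we have
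\[
g=\prod_{\gp\in\Sp}(1-u'_\gp V_\gp)f .
\]
The products $\prod_{\gp\in I}u'_\gp$, for $I\subset\Sp$, form a basis of $E$ over $\FF[[t]]$, and $f$ is the coordinate of $g$ at $I=\emptyset$. So $f$ is a modular form of weight $p$.

Let $f_1$ be the quotient of $f$ by the Hasse invariant. It is a form of weight one on $\Xbar{}^\ord$, with coefficients in $\FF[t]/t^m$ and the same $q$-expansion as $f$. The operator $S_\gp$ acts on it by $\det\rhobar(\Frob_\gp)=\alpha_\gp(t)\beta_\gp(t)$. The $q$-expansion then gives
\[
T_\gp f_1=(\alpha_\gp(t)+\beta_\gp(t))f_1 .
\]
The coefficients of $1,t,\dots,t^{m-1}$ in $f_1$ span a space stable under the $T_\gp$. By Lemma \ref{lem: poles}, $f_1$ has no poles.

Thus $f_1$ is a normalized form of parallel weight one, belonging to $\gm_n$ and fixed by $p^m\Delta_n$. On it $D$ acts by $\prod_\gp(\alpha_\gp(t)-\beta_\gp(t))^2$. This is a nonzero power series, of valuation $v$ say, which does not depend on $m$. It follows that $D^k$ is nonzero on $H_0(P_\infty)/\varpi$ whenever $kv<m$. As $m$ is arbitrary, $D$ is not nilpotent, and the theorem is proved. \qed

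\end{document}
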